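\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\ND}{\mathcal N}
\newcommand{\dK}{d_{\mathrm K}}
\newcommand{\dTV}{d_{\mathrm{TV}}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Two-sided Gaussian comparison and anti-concentration\\
for balls in a Hilbert space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Kolmogorov and total variation distances between the norms of two
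arbitrarily shifted Gaussian elements of a Hilbert space. Both distances are
equivalent, with dimension-free constants, to one explicit spectral expression,
provided the difference of two associated spectral measures changes sign a
bounded number of times. The upper bound holds for all pairs, and for all pairs
we determine both distances up to logarithmic factors. In particular, the
comparison inequality of G\"otze, Naumov, Spokoiny and Ulyanov holds in total
variation, with the nuclear norm replaced by the largest difference of partial
traces. We also answer a question of Kosov and find the exact order of the
concentration function of the squared norm for every covariance and every shift.
\end{abstract}

\section{Introduction}

The validity of a bootstrap quantile or of a Bayesian credible ball often comes
down to one question. Given centered Gaussian elements $\xi,\eta$ of a Hilbert
space $\HH$ and points $a,b\in\HH$, how far apart are the laws of $\|\xi-a\|$
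and $\|\eta-b\|$? We consider the distances
\[
\dK=\sup_{x\ge0}\bigl|\P(\|\xi-a\|\le x)-\P(\|\eta-b\|\le x)\bigr|,\qquad
\dTV=\sup_{A}\bigl|\P(\|\xi-a\|\in A)-\P(\|\eta-b\|\in A)\bigr|,
\]
where $A$ runs over the Borel subsets of $\R$. The aim of this paper is to find
their order of magnitude for each individual pair of laws.

Let $\lambda_{1\xi}\ge\lambda_{2\xi}\ge\dots$ be the eigenvalues of the
covariance operator $\Sigma_\xi$, let
$\Lambda_{k\xi}^2=\sum_{j\ge k}\lambda_{j\xi}^2$, and use the same notation for
$\eta$. The main theorem of \citet{GNSU} states that, for $b=0$,
\begin{equation}\label{gnsu}
\dK\lesssim\Bigl(\frac1{\sqrt{\Lambda_{1\xi}\Lambda_{2\xi}}}
+\frac1{\sqrt{\Lambda_{1\eta}\Lambda_{2\eta}}}\Bigr)
\Bigl(\sum_j|\lambda_{j\xi}-\lambda_{j\eta}|+\|a\|^2\Bigr).
\end{equation}
It is the comparison inequality used in recent work on the central limit theorem
for balls; see \citet{NSSU}. Improving on \citet{Zintout}, \citet{Kosov} proved
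in finite dimension that
\begin{equation}\label{kosov}
\dTV\lesssim\frac{\|\Sigma_\xi-\Sigma_\eta\|_{\Fr}+|\tr\Sigma_\xi-\tr\Sigma_\eta|
+\bigl|\|a\|^2-\|b\|^2\bigr|+\|\Sigma_\xi^{1/2}a-\Sigma_\eta^{1/2}b\|}
{\sqrt{\lambda_{1\xi}\lambda_{2\xi}}},
\end{equation}
where $\|\cdot\|_{\Fr}$ is the Frobenius norm. He asked whether
$\lambda_{1\xi}\lambda_{2\xi}$ can be replaced by
$\Lambda_{1\xi}\Lambda_{2\xi}$. Both bounds can be far from the truth. Take
$a=b=0$, $\Sigma_\eta=I_p$ with even $p\ge8$, and let $\Sigma_\xi$ have
eigenvalues $1+\delta$ and $1-\delta$, each $p/2$ times. Then \eqref{gnsu} and
\eqref{kosov} give $\delta\sqrt p$, whereas both distances are of order
$\delta^2$ by \eqref{chi} below.

We encode the covariance and the shift in one measure on the half-line and
compare the two resulting measures scale by scale. This gives an upper bound for
$\dTV$ which implies \eqref{gnsu} and \eqref{kosov} and answers Kosov's question
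in the affirmative. The same expression is a \emph{lower} bound for $\dK$ when
the difference of the two measures changes sign a bounded number of times; see
Theorem~\ref{main}. Without this condition, Theorem~\ref{logthm} gives upper and
lower bounds that differ by a power of a logarithm.

Comparing a law with its own translate gives an anti-concentration bound.
\citet{GNSU} bounded the density of $\|\xi-a\|^2$ by
$C(\Lambda_{1\xi}\Lambda_{2\xi})^{-1/2}$ and left the lower bound for its
maximum open. \citet{BNU} found the order of the maximum when $a=0$ and when
$3\lambda_{1\xi}^2\le\Lambda_{1\xi}^2$. Upper bounds for the concentration
function of quadratic forms of arbitrary signature are given by \citet{CK}; see
also \citet{Zhilova}. Our Theorem~\ref{anti} is two-sided for all covariances,
shifts and band widths.

Several ingredients of the proofs are classical. The spectral measure is a form
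of the Stieltjes representation used for generalized gamma convolutions and
related laws \citep{Bondesson}. We use a Littlewood--Paley decomposition and the
Carlson--Beurling inequality. Interpolation at the points of sign change comes
from the theory of Chebyshev systems \citep{KS}. The main work is to bound a sum
over all dyadic frequency scales by the largest term of a majorant, uniformly in
the spectra.

Section~\ref{appl} gives applications, Section~\ref{results} states the results
and Section~\ref{proofs} proves them. The technical lemmas are proved in the
appendix.

\subsection{Application examples}\label{appl}

\subsubsection{Bootstrap with an estimated covariance}
Let $X_1,\dots,X_n$ be i.i.d.\ $\ND(0,\Sigma)$, where
$0<4\|\Sigma\|^2\le\|\Sigma\|_{\Fr}^2$. The Gaussian multiplier bootstrap
replaces $\eta=n^{-1/2}\sum X_i$ by $\xi\sim\ND(0,\widehat\Sigma)$, where
$\widehat\Sigma=n^{-1}\sum X_i\otimes X_i$. Here $a=b=0$. In an eigenbasis of
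$\Sigma$ the diagonal entries of $\widehat\Sigma-\Sigma$ are independent and
centered. Doob's inequality and a direct computation give
\[
\E\sup_k\Bigl|\sum_{j\le k}(\widehat\Sigma-\Sigma)_{jj}\Bigr|^2
\le\frac{8\tr\Sigma^2}{n},\qquad
\E\|\widehat\Sigma-\Sigma\|_{\Fr}^2=\frac{(\tr\Sigma)^2+\tr\Sigma^2}{n}.
\]
By \eqref{quad} below, applied conditionally on the data,
\[
\E\,\dTV\lesssim\frac1{\sqrt n}+\frac1n\,\frac{(\tr\Sigma)^2}{\tr\Sigma^2}.
\]
For $\Sigma=I_p$ and $4\le p\le n$ this is $n^{-1/2}+p/n$, while \eqref{gnsu}
and \eqref{kosov} give $p/\sqrt n$.

\subsubsection{Prior impact and coverage of credible balls}
\citet{GNSU} reduce both problems to a comparison with $b=0$ and ordered
covariances. Assume $0<4\|\Sigma_\eta\|^2\le\|\Sigma_\eta\|_{\Fr}^2$. In the
prior impact problem $\Sigma_\xi\ge\Sigma_\eta$. Corollary~\ref{cumul} with
$m=0$ shows that their bound has the exact order for every such pair:
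\[
\dK\asymp\dTV\asymp\min\Bigl\{1,\
\frac{\tr(\Sigma_\xi-\Sigma_\eta)+\|a\|^2}{\|\Sigma_\eta\|_{\Fr}}\Bigr\}.
\]
In the coverage problem $\Sigma_\xi\le\Sigma_\eta$ and $a$ is the bias. Then
\eqref{wass} gives
\[
\dTV\lesssim
\frac{\bigl|\|a\|^2-\tr(\Sigma_\eta-\Sigma_\xi)\bigr|}{\|\Sigma_\eta\|_{\Fr}}
+\frac{\tr(\Sigma_\eta^2-\Sigma_\xi^2)+\langle\Sigma_\xi a,a\rangle}
{\|\Sigma_\eta\|_{\Fr}^2}.
\]
The squared bias and the excess of posterior variance offset each other in the
first term. In \eqref{gnsu} they are added.

\subsubsection{Chi-square approximation}
Satterthwaite's method approximates $\|\xi\|^2$ by $\mu\chi_n^2$. This
corresponds to $a=b=0$ and $\Sigma_\eta=\mu I_n$. The function
$\#\{j:\lambda_{j\xi}>u\}-n\mathbf 1\{u<\mu\}$ is non-increasing on $(0,\mu)$
and non-negative afterwards, so it changes sign at most twice.
Corollary~\ref{cumul} gives, for \emph{every} $\Sigma_\xi$, every $\mu>0$ and
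every integer $n\ge7$,
\begin{equation}\label{chi}
\dK\asymp\dTV\asymp\min\Bigl\{1,\
\sum_{k=1}^3\frac{|\tr\Sigma_\xi^k-n\mu^k|}{(\mu\sqrt n)^k}\Bigr\}
\end{equation}
with absolute constants. Upper bounds for this approximation were obtained by
\citet{BRSS}. Two-sided bounds by cumulants are known on Wiener chaos for a
normal target \citep{NP} and, in a smooth metric, for a gamma target
\citep{AEK}.

\section{Main results}\label{results}

The symbols $\lesssim$, $\gtrsim$ and $\asymp$ hide positive absolute constants.
A subscript, as in $\lesssim_m$, lists the parameters on which the constants may
depend. The space $\HH$ is real and separable. Every definition given for
$(\xi,a)$ applies to $(\eta,b)$ as well.

Fix orthonormal eigenvectors for the positive eigenvalues $\lambda_{j\xi}$ and
let $a_j$, $j\ge1$, be the coordinates of $a$ along them. If the rank is finite,
continue both sequences by zeros. Let $a_0$ be the norm of the projection of $a$
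on $\ker\Sigma_\xi$. Define finite measures on $[0,\infty)$ by
\[
M_\xi(du)=\#\{j:\lambda_{j\xi}>u\}\,du+a_0^2\,\delta_0(du)
+\sum_{j\ge1}a_j^2\,\delta_{\lambda_{j\xi}}(du),\qquad D=M_\xi-M_\eta .
\]
We say that $D$ \emph{changes sign at most $m$ times} if $\pi(u)D(du)$ is a
non-negative measure for some non-zero real polynomial $\pi$ of degree at most
$m$.

Let $f_\xi$ be the characteristic function of $Q_\xi=\|\xi-a\|^2/2$. Its modulus
\begin{equation}\label{modulus}
|f_\xi(t)|=\prod_{j\ge1}(1+t^2\lambda_{j\xi}^2)^{-1/4}
\exp\Bigl\{-\frac{t^2\lambda_{j\xi}a_j^2}{2(1+t^2\lambda_{j\xi}^2)}\Bigr\}
\end{equation}
is non-increasing in $t>0$. Put $\rho=\sup_t|f_\xi(t)-f_\eta(t)|$. For $t>0$ and
an integer $m\ge0$ let
\[
B_m(t)=\sup_H\Bigl|\int\frac t{1+tu}\,H\Bigl(\frac1{1+tu}\Bigr)D(du)\Bigr|,
\qquad
\Delta_m=\sup_{t>0}|f_\eta(t)|\min\{1,B_m(t)\},
\]
where $H$ runs over the real functions on $[0,1]$ with
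$\|H\|_{C^m}=\max_{k\le m}\|H^{(k)}\|_\infty\le1$. Monomials $H$ lead to the
quantities $J_{k\xi}(t)=\int t(1+tu)^{-k}M_\xi(du)$. With
$Y_\xi=(I+t\Sigma_\xi)^{-1}$ they are
\[
J_{1\xi}(t)=\log\det(I+t\Sigma_\xi)+t\langle Y_\xi a,a\rangle,\qquad
J_{k\xi}(t)=\frac{\tr(I-Y_\xi^{k-1})}{k-1}+t\langle Y_\xi^ka,a\rangle
\quad(k\ge2).
\]

\begin{theorem}\label{main}
Let $\xi,\eta$ be centered Gaussian elements in $\HH$, let $a,b\in\HH$, and let
$m\ge0$ be an integer. Then
\begin{equation}\label{upper}
\dK\le\dTV\lesssim_m\Delta_m .
\end{equation}
If $D$ changes sign at most $m$ times, then
\begin{equation}\label{twosided}
\dK\asymp_m\dTV\asymp_m\rho\asymp_m\Delta_m\asymp_m
\sup_{t>0}|f_\eta(t)|
\min\Bigl\{1,\max_{1\le k\le m+1}|J_{k\xi}(t)-J_{k\eta}(t)|\Bigr\}.
\end{equation}
\end{theorem}

Nothing is assumed about the ranks, the decay of the eigenvalues or the size of
the shifts. The sign condition holds with $m=0$ if $\Sigma_\xi\ge\Sigma_\eta$
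and $b=0$, and with $m=2$ in the chi-square example. In $\R^p$ it holds for all
pairs with $m=4p+2$: let $\pi$ have a simple or a double zero at the origin and
at each eigenvalue. The next result is free of both $m$ and the dimension.

\begin{theorem}\label{logthm}
For all $\xi,\eta,a,b$ with $\rho>0$,
\[
\frac{\rho}{\log(8/\rho)}\lesssim\dK\le\dTV\lesssim\rho\log^{3/2}(8/\rho).
\]
\end{theorem}

We now give consequences of \eqref{upper} in familiar norms. Put
\[
\sigma_{k\xi}^2=\sum_{j\ge k}(\lambda_{j\xi}^2+\lambda_{j\xi}a_j^2),\qquad
\varkappa_{k\xi}=\prod_{j=1}^{2k}\sigma_{j\xi}^{-1/2},\qquad
\varkappa=\min\{\varkappa_{1\xi},\varkappa_{1\eta}\}.
\]
Thus $\varkappa_{1\xi}\le(\Lambda_{1\xi}\Lambda_{2\xi})^{-1/2}$. A bound with an
infinite coefficient is regarded as void. Let $P_{u\xi}$ be the spectral
projector of $\Sigma_\xi$ for $[u,\infty)$, and for $u\ge0$ let
\[
R(u)=D([u,\infty))=\tr(\Sigma_\xi-u)_+-\tr(\Sigma_\eta-u)_+
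+\|P_{u\xi}a\|^2-\|P_{u\eta}b\|^2 .
\]
In particular, $R(0)=\E\|\xi-a\|^2-\E\|\eta-b\|^2$.

\begin{corollary}\label{first}
For all $\xi,\eta,a,b$,
\begin{align}
\dTV&\lesssim\varkappa\sup_{u\ge0}|R(u)|\le\varkappa\Bigl(\sup_k\Bigl|
\sum_{j\le k}(\lambda_{j\xi}-\lambda_{j\eta})\Bigr|+\|a\|^2+\|b\|^2\Bigr),
\label{kyfan}\\
\dTV&\lesssim\varkappa_{1\eta}|R(0)|+\varkappa_{2\eta}\int_0^\infty|R(u)|\,du,
\label{wass}\\
\dTV&\lesssim\varkappa_{1\eta}\Bigl(\sup_{u\ge0}
\bigl|\tr P_{u\eta}(\Sigma_\xi-\Sigma_\eta)\bigr|+\|a\|^2+\|b\|^2\Bigr)
+\varkappa_{2\eta}\|\Sigma_\xi-\Sigma_\eta\|_{\Fr}^2 .\label{quad}
\end{align}
\end{corollary}

Inequality \eqref{kyfan} contains \eqref{gnsu}. It controls a stronger distance,
has the minimum of the two coefficients in place of their sum, and allows
cancellation between the eigenvalues. In \eqref{quad} the off-diagonal part of
the perturbation enters only quadratically. The next corollary answers Kosov's
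question.

\begin{corollary}\label{kosovcor}
For all $\xi,\eta,a,b$,
\[
\dTV\lesssim\varkappa\bigl(|R(0)|+\|\Sigma_\xi-\Sigma_\eta\|_{\Fr}
+\|\Sigma_\xi^{1/2}a-\Sigma_\eta^{1/2}b\|\bigr).
\]
\end{corollary}

If no small group of directions dominates, \eqref{twosided} reduces to finitely
many cumulants. The $k$th cumulant of $Q_\xi$ is $(k-1)!\,\gamma_{k\xi}/2$,
where
\[
\gamma_{k\xi}=\tr\Sigma_\xi^k+k\langle\Sigma_\xi^{k-1}a,a\rangle
=k\int u^{k-1}M_\xi(du).
\]

\begin{corollary}\label{cumul}
If $D$ changes sign at most $m$ times and
$\sigma_{2m+2,\eta}\ge\sigma_{1\eta}/2>0$, then
\[
\dK\asymp_m\dTV\asymp_m\min\{1,\Gamma\},\qquad
\Gamma=\sum_{k=1}^{m+1}\frac{|\gamma_{k\xi}-\gamma_{k\eta}|}{\sigma_{1\eta}^k}.
\]
\end{corollary}

The case $m=0$ of Theorem~\ref{main} also settles the anti-concentration
problem. We omit the index $\xi$.

\begin{theorem}\label{anti}
Let $\Sigma_\xi\ne0$. For all $a\in\HH$ and $\varepsilon>0$,
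\[
\sup_x\P\bigl(x<\|\xi-a\|^2\le x+\varepsilon\bigr)\asymp
\frac{\varepsilon}{\sigma_1+\varepsilon}
+\frac{\varepsilon\,e^{-a_1^2/(2\lambda_1)}}
{\sqrt{(\sigma_2+\varepsilon)(\lambda_1+\sigma_2+\varepsilon)}} .
\]
Consequently the density $p$ of $\|\xi-a\|^2$ satisfies
\[
\|p\|_\infty\asymp\frac1{\sigma_1}
+\frac{e^{-a_1^2/(2\lambda_1)}}{\sqrt{\sigma_2(\lambda_1+\sigma_2)}} .
\]
\end{theorem}

Finally, we show that the ratio $\dTV/\dK$ is unbounded. Hence the constants in
\eqref{twosided} must depend on $m$, and the two logarithms in
Theorem~\ref{logthm} cannot both be removed. Fix $k\ge2$ and
$u_1>\dots>u_k>1$. Let $\Sigma_\xi=\Sigma_\eta$ have these eigenvalues and also
the eigenvalue $1$ with multiplicity $n$. For $j\le k$ take $b_j=1$ and
$a_j^2=1+\varepsilon\prod_{l\ne j}(u_j-u_l)^{-1}$, and let the other coordinates
vanish. By \eqref{L} below and the formula for a divided difference,
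\[
f_\xi(t)=f_\eta(t)\exp\Bigl\{\frac\varepsilon2\prod_{j\le k}
\frac{it}{1-itu_j}\Bigr\}.
\]
For a small fixed $\varepsilon>0$ the exponent has modulus at most $1$. Use
$\dTV\ge\rho/2$ and $\dK\le\pi^{-1}\int_0^\infty|f_\xi-f_\eta|\,dt/t$, and
substitute $t=s\sqrt{2/n}$. Dominated convergence and Stirling's formula give
\[
\liminf_{n\to\infty}\frac{\dTV}{\dK}\gtrsim
\frac{\sup_{s>0}s^ke^{-s^2/2}}{\int_0^\infty s^{k-1}e^{-s^2/2}\,ds}
\asymp\sqrt k .
\]
We do not know the best dependence on $m$ in \eqref{twosided} or the best powers
of the logarithm in Theorem~\ref{logthm}.

\section{Proofs of the main results}\label{proofs}

We drop the index in statements about a single law, and $\zeta$ stands for
either $\xi$ or $\eta$. Multiplying the characteristic functions of the squared
coordinates gives
\begin{equation}\label{L}
f=e^L,\qquad L(z)=\frac12\int\frac{iz}{1-izu}\,M(du).
\end{equation}
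Put $\psi=L_\xi-L_\eta$ and $\varphi=f_\xi-f_\eta=f_\eta(e^\psi-1)$. We often
use that $|e^w-1|\asymp|w|$ for $|w|\le1$. For $t>0$ let
\[
V(t)=-\log|f(t)|=\frac12\int\frac{t^2u}{1+t^2u^2}\,M(du),\qquad
S(t)=\int\frac{t^2u}{(1+tu)^3}\,M(du).
\]
Then $V(t)\le t^2\sigma_1^2/2$, and $S(t)\asymp S(T)$ for $T\le t\le4T$. Since
$L''(z)=-\int u(1-izu)^{-3}M(du)$ and $V'(t)=\int tu(1+t^2u^2)^{-2}M(du)$,
\begin{equation}\label{VS}
tV'(t)+t^2|L''(t)|\lesssim S(t)\le2V(t).
\end{equation}
Therefore
\begin{equation}\label{phase}
T|L'(t)-ic|\lesssim S(T)\quad\text{for }T\le t\le4T,\qquad c=\Im L'(T).
\end{equation}

If $\Phi$ is the Fourier transform of a complex measure, $\|\Phi\|_A$ denotes
the total variation norm of that measure. It is unchanged when $\Phi$ is
translated, dilated or multiplied by $e^{ict}$. We have $2\dTV=\|\varphi\|_A$.
If $\Phi_N\to\varphi$ boundedly almost everywhere, then
$\|\varphi\|_A\le\liminf\|\Phi_N\|_A$, as one sees by integrating smooth
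compactly supported functions against the measures. Also, $i\varphi(t)/t$ is the
Fourier transform of the difference of the distribution functions of $Q_\xi$ and
$Q_\eta$. Hence
\begin{equation}\label{dual}
\Bigl|\int\varphi(t)\Theta(t)\frac{dt}t\Bigr|\le2\pi\,\dK\,\|\Theta\|_A,
\qquad\Theta\in C_c^\infty(0,\infty).
\end{equation}

Fix a smooth even function $\chi$ which equals $1$ on $[0,1]$, decreases
strictly on $[1,2]$ and vanishes on $[2,\infty)$. Put $\chi_T(t)=\chi(t/T)$,
$\theta_T=\chi_{2T}-\chi_T$ and $\theta_T^+=\theta_T\mathbf 1_{(0,\infty)}$. The
function $\theta_T^+$ is non-negative, is supported in $[T,4T]$, and is
$\gtrsim1$ on $[2T,3T]$. The Carlson--Beurling inequality states that
$\|\Phi\|_A^2\lesssim\|\Phi\|_2\|\Phi'\|_2$ for $\Phi\in C_c^1(\R)$. It implies,
for every real $c$,
\begin{equation}\label{CB}
\|\theta_T^+\Phi\|_A\lesssim K_0+\sqrt{K_0K_1},\qquad
K_0=\sup_{[T,4T]}|\Phi|,\quad K_1=T\sup_{[T,4T]}|(e^{-ict}\Phi)'| .
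\end{equation}
The negative half-line is treated by symmetry. In particular, by \eqref{phase},
\begin{equation}\label{piece}
\|\theta_Tf\|_A\lesssim|f(T)|\sqrt{1+S(T)} .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}]
Constants in this proof may depend on $m$. Write $B=B_m$, $\Delta=\Delta_m$ and
$q=m+1$. By Lemma~\ref{Blemma}(ii) there is $\varepsilon_0\in(0,1)$, depending
only on $m$, such that $B(T)<\varepsilon_0$ implies $|\psi|\le1$ on $[T,4T]$.
Define
\[
T_*=\inf\{t>0:B(t)\ge\varepsilon_0\},\qquad
\beta(t)=\begin{cases}B(t),&t<T_*,\\1,&t\ge T_*.\end{cases}
\]
Here $T_*\in(0,\infty]$, because $B(t)\le t|D|([0,\infty))$. For $t\le T_*$ we
have $|\psi(t)|\le1$ and so $|f_\xi(t)|\asymp|f_\eta(t)|$. If $T_*<\infty$, then
$B(T_*)\gtrsim1$ by Lemma~\ref{Blemma}(i), whence
$|f_\eta(T_*)|\lesssim\Delta$. It follows that $|f_\zeta|\beta\lesssim\Delta$
everywhere. The same lemma gives $\beta(t)\lesssim(t/s)^q\beta(s)$ for $s\le t$.
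Combining the last two facts,
\begin{equation}\label{omega}
|f_\zeta(t)|\beta(t)\lesssim\Delta\,\omega_\zeta(t),\qquad
\omega(t):=\inf_{0<s\le t}\Bigl(\frac ts\Bigr)^q\frac{|f(t)|}{|f(s)|}\in(0,1].
\end{equation}

\smallskip\noindent\emph{Part I: the upper bound.}
It suffices to show that $\|\sum_T\theta_T\varphi\|_A\lesssim\Delta$ uniformly
in $N$, where $T$ runs over $2^{-N},2^{-N+1},\dots,2^N$. All sums below are
restricted to this range. For each of the two laws, Lemma~\ref{scales} divides
the dyadic numbers into an exceptional set $\mathcal E_\zeta$ and at most $2q+1$
blocks.

For $T\ge T_*$ we treat $f_\xi$ and $f_\eta$ separately. By \eqref{piece},
\eqref{omega} and Lemma~\ref{scales}(ii), the terms $\theta_Tf_\zeta$ with
$T\in\mathcal E_\zeta$ contribute at most a constant times
\begin{equation}\label{exc}
\Delta\sum_{T\in\mathcal E_\zeta}\omega_\zeta(T)(1+S_\zeta(T))\lesssim\Delta .
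\end{equation}
Suppose the terms from one block run from $T'\ge T_*$ to $T''$. By
Lemmas~\ref{scales}(iii) and~\ref{annulus}, their sum has norm
$\lesssim|f_\zeta(T'/2)|\asymp|f_\zeta(T')|\lesssim\Delta$.

For $T<T_*$ write $\varphi=f_\eta(e^\psi-1)=f_\xi(1-e^{-\psi})$. By
\eqref{phase}, \eqref{CB} and Lemma~\ref{Blemma}(ii),
\[
\|\theta_T\varphi\|_A\lesssim|f_\zeta(T)|B(T)\sqrt{1+S_\zeta(T)}
\]
for both choices of $\zeta$. So the terms with
$T\in\mathcal E_\xi\cup\mathcal E_\eta$ are again bounded by \eqref{exc}. The
other terms form at most $(2q+1)^2$ runs $T'\le T\le T''$, each lying in one
block of $\xi$ and one block of $\eta$. Fix such a run, let $k_\xi,k_\eta$ be
the indices of these blocks, and put $r_1=T'/2$, $r_2=8T''$. On
$[1/(2r_2),2/r_1]$ we have $D(du)=(k_\xi-k_\eta)\,du$.

If $k_\xi\ne k_\eta$, then $B(T')\gtrsim1$ by Lemma~\ref{Blemma}(iii). Thus
$|f_\zeta(T')|\lesssim\Delta$, and we treat the two laws separately as above.

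If $k_\xi=k_\eta$, then $\psi(z)=\frac12\int iz(1-izu)^{-1}D(du)$ is holomorphic
near the annulus $r_1\le|z|\le r_2$. We have $B(r_1)<1$ and
$B(r_2)\lesssim B(T'')<1$. Lemma~\ref{Blemma}(iii) therefore gives
$|e^{\psi(z)}-1|\lesssim\min\{1,B(r_i)\}$ for $|z|=r_i$. With $G_\eta$ from
Lemma~\ref{scales}(iii), we obtain on both circles
\[
|z|^{-k_\eta/2}\bigl|G_\eta(z)(e^{\psi(z)}-1)\bigr|
\lesssim|f_\eta(r_i)|\min\{1,B(r_i)\}\le\Delta .
\]
By Lemma~\ref{annulus} the sum over the run has norm $\lesssim\Delta$. This
proves \eqref{upper}.

\smallskip\noindent\emph{Part II: the lower bound.}
We may assume $\Delta>0$. If $T_*<\infty$, then $B(T_*/2)\gtrsim1$, so
$|f_\eta(t)|\lesssim|f_\eta(T_*/2)|B(T_*/2)$ for $t\ge T_*$. Hence in all cases
there is $T<T_*$ with
\[
|f_\eta(T)|B(T)\gtrsim\Delta .
\]
By \eqref{omega} we have $\omega_\eta(T)\gtrsim1$, and Lemma~\ref{scales}(i)
gives $S_\eta(T)\lesssim1$. In particular $|f_\eta|\asymp|f_\eta(T)|$ on
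$[T,4T]$ by \eqref{VS}. Take
$\Theta=\theta_T^+\,\overline{(e^\psi-1)}/f_\eta$. By \eqref{phase}, \eqref{CB}
and Lemma~\ref{Blemma}(ii), $\|\Theta\|_A\lesssim B(T)/|f_\eta(T)|$. Now
Lemma~\ref{signs} and \eqref{dual} yield
\[
B(T)^2\lesssim\int\theta_T^+|e^\psi-1|^2\frac{dt}t
=\int\varphi\,\Theta\,\frac{dt}t\lesssim\frac{\dK\,B(T)}{|f_\eta(T)|}.
\]
Thus $\dK\gtrsim\Delta$. The first inequality in this display also shows that
$|e^\psi-1|\gtrsim B(T)$ at some point of $[T,4T]$, so
$\Delta\lesssim\rho\le2\dTV$. The last equivalence in \eqref{twosided} follows
from Lemma~\ref{signs}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{logthm}]
Put $\ell=\log(8/\rho)>1$ and
\[
\tau=\inf\{t>0:\ |\psi(t)|\ge1\ \text{ or }\ |f_\eta(t)|\le\rho/8\}>0 .
\]
This is finite: if $\Sigma_\eta\ne0$ then $f_\eta(t)\to0$, and otherwise $\psi$
is unbounded. On $(0,\tau]$ we have $|\psi|\le1$ and $V_\zeta\le\ell+1$.
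Moreover,
\begin{equation}\label{tau}
|f_\zeta(\tau)|\lesssim\rho,\qquad\max_{[0,\tau]}|\varphi|\gtrsim\rho .
\end{equation}
Indeed, if $|\psi(\tau)|=1$, then
$\rho\ge|\varphi(\tau)|\asymp|f_\eta(\tau)|\ge\rho/8$. Otherwise
$|f_\eta(\tau)|=\rho/8$, and $|\varphi|\le(1+e)\rho/8<\rho/2$ on
$[\tau,\infty)$.

We claim that for $T\le\tau$ and $c=\Im L_\eta'(T)$,
\begin{equation}\label{bern}
T|(e^{-ict}\varphi)'|\lesssim\ell\rho\quad\text{on }[T,4T].
\end{equation}
On the rectangle $\Omega=\{T/4\le\Re z\le8T,\ |\Im z|\le T\}$ we have
$|1-izu|\gtrsim1+Tu$, so $T^2|L_\zeta''|\lesssim S_\zeta(T)\lesssim\ell$.
Taylor's formula between $T/2$ and $T$ gives $T|\psi'(T)|\lesssim\ell$. Together
with \eqref{phase} this shows that $T|L_\zeta'-ic|\lesssim\ell$ on $\Omega$ for
both laws. Thus $\log(|e^{-icz}\varphi(z)|/\rho)$ is subharmonic, is at most
$C\ell$ on $\Omega$, and is at most $0$ on the real axis. In the upper or lower
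half of $\Omega$, the harmonic measure of the three non-real sides is
$O(|\Im z|/T)$ for $T/2\le\Re z\le5T$, by scaling and odd reflection. Hence
$|e^{-icz}\varphi(z)|\lesssim\rho$ within distance $T/(2\ell)$ of $[T,4T]$.
Cauchy's estimate gives \eqref{bern}.

For the lower bound choose $T\le\tau$ with $|\varphi(T)|\gtrsim\rho$. By
\eqref{bern}, $e^{-ict}\varphi(t)$ stays within $|\varphi(T)|/2$ of its value at
$T$ on an interval $[T,T+c_0T/\ell]$, with an absolute $c_0\in(0,1)$. Let
$\Theta$ be $e^{-ict}$ times a fixed non-negative bump function rescaled to this
interval. Then $\|\Theta\|_A\lesssim1$, and \eqref{dual} gives
$\dK\gtrsim\rho/\ell$.

For the upper bound we may assume that $\rho$ is smaller than a suitable
absolute constant. We have
\begin{equation}\label{growth}
V(2t)-V(t)\ge\tfrac15\min\{1,V(t)\}.
\end{equation}
Indeed, if $t\lambda_1\ge1$, the first factor in \eqref{modulus} gives an
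increment of at least $\frac14\log\frac52$. If $t\lambda_1<1$, the integral
formula for $V$ gives $V(2t)\ge\frac85V(t)$. By \eqref{tau} and \eqref{growth},
$V_\zeta(2^j\tau)\ge\ell-C+j/5$ for $j\ge0$. So \eqref{VS} and \eqref{piece}
give
\[
\sum_{j\ge0}\|\theta_{2^j\tau}\varphi\|_A\lesssim\rho\sqrt\ell .
\]
Again by \eqref{growth}, there is $T_0=2^{-n}\tau$ with $n\lesssim\ell$ and
$V_\zeta(T_0)\le\rho$ for both laws. By \eqref{CB} and \eqref{bern}, each of the
$n$ terms $\theta_T\varphi$ with $T=T_0,2T_0,\dots,\tau/2$ has norm
$\lesssim\rho\sqrt\ell$.

It remains to bound $\chi_{T_0}\varphi$. Since $V_\zeta(T_0)\le\rho$ is small,
$T_0\lambda_{1\zeta}\le1$, and so
$T_0^2\operatorname{Var}Q_\zeta=T_0^2\int u\,M_\zeta(du)\le4\rho$. By \eqref{L},
$\psi(T_0)=iT_0(\E Q_\xi-\E Q_\eta)+O(\rho)$. Also
$|\psi(T_0)|\asymp|\varphi(T_0)|\le\rho$, whence
$T_0|\E Q_\xi-\E Q_\eta|\lesssim\rho$. With $c=\E Q_\eta$ and $|t|\le2T_0$ we
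obtain
\[
T_0|(e^{-ict}f_\zeta)'|\le T_0|\E Q_\zeta-c|+2T_0^2\,\E(Q_\zeta-c)^2
\lesssim\rho .
\]
The Carlson--Beurling inequality gives $\|\chi_{T_0}\varphi\|_A\lesssim\rho$.
Adding the three contributions finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{first}]
Let $h(u)=tyH(y)$, where $y=(1+tu)^{-1}$ and $\|H\|_{C^1}\le1$. Then
$|h(0)|\le t$ and $|h'(u)|\le2t^2y^2$. Since
$\int h\,dD=h(0)R(0)+\int_0^\infty h'R\,du$,
\begin{equation}\label{B1}
B_1(t)\le t|R(0)|+2\int_0^\infty\frac{t^2|R(u)|}{(1+tu)^2}\,du
\le3t\sup_u|R(u)| .
\end{equation}
Lemma~\ref{decay} gives $t^k|f_\eta(t)|\lesssim\varkappa_{k\eta}$ for $k=1,2$.
So \eqref{upper} implies \eqref{wass}. Since the two laws may be exchanged, it
also implies the first inequality in \eqref{kyfan}. The second one follows from
$\tr(\Sigma-u)_+=\sup_{k\ge0}(\sum_{j\le k}\lambda_j-ku)$.

For \eqref{quad} we use the second order spectral shift function of
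\citet{Koplienko},
\[
R_2(u)=\tr(\Sigma_\xi-u)_+-\tr(\Sigma_\eta-u)_+
-\tr P_{u\eta}(\Sigma_\xi-\Sigma_\eta).
\]
It vanishes at $0$. For $u>0$ it equals
$\tr(\Sigma_\xi-u)_+-\tr P_{u\eta}(\Sigma_\xi-u)\ge0$, and
\[
\int_0^\infty R_2\,du=\tfrac12\tr\Sigma_\xi^2-\tfrac12\tr\Sigma_\eta^2
-\tr\Sigma_\eta(\Sigma_\xi-\Sigma_\eta)
=\tfrac12\|\Sigma_\xi-\Sigma_\eta\|_{\Fr}^2 .
\]
By \eqref{B1},
$B_1(t)\le3t\sup|R-R_2|+t^2\|\Sigma_\xi-\Sigma_\eta\|_{\Fr}^2$, and \eqref{quad}
follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{kosovcor}]
Let $\varepsilon$ be the sum in parentheses and let $U=U_\eta(t)$ be as in
Lemma~\ref{decay}. By that lemma, \eqref{upper} and symmetry, it suffices to
prove $B_2(t)\lesssim t\varepsilon(1+U)$ when $t\varepsilon\le1$.

Let $h$ and $y=y(u)$ be as in the previous proof, now with $\|H\|_{C^2}\le1$.
Then $h(u)=h(0)+ug(u)$, where
\[
g(u)=-t^2y\,\frac{H(1)-yH(y)}{1-y}.
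\]
The fraction is bounded and Lipschitz in $y$, with absolute constants. Hence
\[
|g(u)|\lesssim t^2y(u),\qquad
|g(u)-g(v)|\lesssim t^2|y(u)-y(v)|=t^3y(u)y(v)|u-v| .
\]
With $\bar a=\Sigma_\xi^{1/2}a$ and $\bar b=\Sigma_\eta^{1/2}b$,
\begin{align*}
\int h\,dD={}&h(0)R(0)+\sum_j\int_{\lambda_{j\eta}}^{\lambda_{j\xi}}ug(u)\,du\\
&+\langle g(\Sigma_\xi)\bar a+g(\Sigma_\eta)\bar b,\ \bar a-\bar b\rangle
+\langle(g(\Sigma_\xi)-g(\Sigma_\eta))\bar a,\ \bar b\rangle .
\end{align*}
The first term is at most $t\varepsilon$ in modulus. In the $j$th integral,
\[
|ug(u)|\lesssim\frac{t^2\lambda_{j\eta}}{1+t\lambda_{j\eta}}
+t^2|\lambda_{j\xi}-\lambda_{j\eta}| .
\]
The Hoffman--Wielandt inequality
$\sum_j(\lambda_{j\xi}-\lambda_{j\eta})^2\le\|\Sigma_\xi-\Sigma_\eta\|_{\Fr}^2$
and Cauchy--Schwarz bound the second term by
$C(t\varepsilon\sqrt U+t^2\varepsilon^2)$.

Next, $t\|Y_\eta\bar b\|\le\sqrt U$. The identity
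$Y_\xi=Y_\eta-tY_\xi(\Sigma_\xi-\Sigma_\eta)Y_\eta$ gives
$t\|Y_\xi\bar a\|\le1+2\sqrt U$. So the third term is
$O(t\varepsilon(1+\sqrt U))$. For the last term we use the standard argument for
Lipschitz functions of operators. If $e_i$ and $e_j'$ are the eigenvectors of
$\Sigma_\xi$ and $\Sigma_\eta$, this term equals
$\sum_{i,j}(g(\lambda_{i\xi})-g(\lambda_{j\eta}))
\langle e_i,e_j'\rangle\bar a_i\bar b_j$. Moreover,
$(\lambda_{i\xi}-\lambda_{j\eta})\langle e_i,e_j'\rangle
=\langle(\Sigma_\xi-\Sigma_\eta)e_i,e_j'\rangle$. By Cauchy--Schwarz its modulus
is
\[
\lesssim t^3\|\Sigma_\xi-\Sigma_\eta\|_{\Fr}\|Y_\xi\bar a\|\,\|Y_\eta\bar b\|
\lesssim t\varepsilon(1+U).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cumul}]
Constants may depend on $m$. By scaling let $\sigma_{1\eta}=1$. Then
$\lambda_{1\eta}\le1$ and $|f_\eta(1)|\ge e^{-1/2}$.

Suppose $\lambda_{1\xi}>4$. Then $|f_\xi(1)|<1/2$, so $\rho\gtrsim1$, and both
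distances are of order $1$ by \eqref{twosided}. Also $\Gamma\ge1$. For $m\ge1$
this holds because $\gamma_{2\xi}\ge16$ and $\gamma_{2\eta}\le2$. For $m=0$ it
holds because $D$ has one sign and $D((1,4))\ge3$.

Otherwise $D$ is supported in $[0,4]$. For $t\le1$ the integrands in the
definition of $B_m(t)$ are bounded in $C^m[0,4]$ as functions of $u$. The
interpolation argument of Lemma~\ref{signs}, carried out in the variable $u$ on
$[0,4]$, gives $B_m(t)\lesssim\Gamma$. For $t\ge1$, Lemma~\ref{decay} gives
$|f_\eta(t)|\lesssim t^{-m-1}$, so
$|f_\eta(t)|B_m(t)\lesssim B_m(1)\lesssim\Gamma$ by Lemma~\ref{Blemma}(i).
Conversely, on $[0,4]$ each power $u^k$ has the form $(1+u)^{-1}H((1+u)^{-1})$
with a fixed smooth $H$. So $\Gamma\lesssim B_m(1)$. Hence
$\Delta_m\asymp\min\{1,\Gamma\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{anti}]
In $\HH\oplus\R$ compare the shifts $(a,\sqrt\varepsilon)$ and $(a,0)$ of the
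element $(\xi,0)$. Then $D=\varepsilon\delta_0$, $B_0(t)=\varepsilon t$, and
$\dK$ is the supremum to be estimated. By \eqref{twosided} and the monotonicity
of $|f|$,
\[
\dK\asymp\varepsilon\sup_{0<t\le1/\varepsilon}t|f(t)| .
\]
Put $\alpha=a_1^2/\lambda_1$. At $t=(\sigma_1+\varepsilon)^{-1}$ we have
$|f(t)|\ge e^{-1/2}$. At $t=(\sigma_2+\varepsilon)^{-1}$, formula
\eqref{modulus} gives $|f(t)|\ge e^{-(1+\alpha)/2}(1+t\lambda_1)^{-1/2}$. These
two points give the lower bound.

For the upper bound let $t\le1/\varepsilon$. If $1+t^2\lambda_1^2\ge\alpha$, the
exponential factor with $j=1$ in \eqref{modulus} is at most $e^{(1-\alpha)/2}$.
Lemma~\ref{decay}, applied with $a_1$ replaced by $0$, gives
\[
t|f(t)|\lesssim e^{-\alpha/2}(\sigma_2+1/t)^{-1/2}
(\lambda_1+\sigma_2+1/t)^{-1/2},
\]
and $1/t\ge\varepsilon$. If $1+t^2\lambda_1^2<\alpha$, put
$s=\min\{t,1/\lambda_1\}$. Then $|f(t)|\le|f(s)|\le e^{-s^2\sigma_1^2/8}$.
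Either $t=s$, or $t<\sqrt\alpha/\lambda_1\le\sigma_1s^2$. In both cases
$t|f(t)|\lesssim1/\sigma_1$, and also $t|f(t)|\le1/\varepsilon$. This proves the
first assertion. For the second, divide by $\varepsilon$ and let
$\varepsilon\to0$.
\end{proof}

\appendix
\section{Technical results}

We keep the notation of Section~\ref{proofs}. Let $\nu_t$ be the image of
$t(1+tu)^{-1}D(du)$ under $u\mapsto y=(1+tu)^{-1}$. Then $B_m(t)$ is the norm of
$\nu_t$ as a functional on $C^m[0,1]$. Allowing complex test functions changes
it by a factor of at most $2$. By \eqref{L},
\begin{equation}\label{kernel}
\psi(wt)=\frac12\int H_w\,d\nu_t,\qquad H_w(y)=\frac{iw}{y-iw(1-y)} .
\end{equation}

\begin{lemma}\label{Blemma}
The following hold with constants depending only on $m$.
\begin{enumerate}
\item[(i)] $B_m(t)\lesssim(t/s)^{m+1}B_m(s)$ for $0<s\le t$.
\item[(ii)] $|\psi(t)|+T|\psi'(t)|\lesssim B_m(T)$ for $T\le t\le4T$.
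\item[(iii)] Suppose $D(du)=k\,du$ on $(1/(2r),2/r)$ for an integer $k$. If
$k\ne0$, then $B_m(r)\gtrsim1$. If $k=0$, then $|\psi(z)|\lesssim B_m(r)$ for
all complex $z$ with $|z|=r$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $K=t/s$ and $N(y)=y+K(1-y)\ge1$. Then
$\int H\,d\nu_t=\int(K/N)H(y/N)\,d\nu_s$. The $j$th derivatives of $1/N$ and
$y/N$ are $O(K^j)$. So the new integrand has $C^m$ norm
$\lesssim K^{m+1}\|H\|_{C^m}$.

(ii) For $1\le w\le4$ the denominator of $H_w$ has modulus at least $2^{-1/2}$.
Hence $H_w$ and $\partial_wH_w$ are bounded in $C^m[0,1]$.

(iii) The interval corresponds to $1/3<y<2/3$. If $k\ne0$, test $\nu_r$ against
a fixed non-negative bump function supported there. If $k=0$, the integral in
\eqref{kernel} is unchanged when $H_w$ is multiplied by a fixed smooth function
that equals $1$ outside $(1/3,2/3)$ and vanishes near $1/2$. For $|w|=1$ the
denominator of $H_w$ has modulus at least $|2y-1|$, so the product is bounded in
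$C^m[0,1]$.
\end{proof}

\begin{lemma}\label{signs}
If $D$ changes sign at most $m$ times, then for all $T>0$
\[
B_m(T)\asymp_m\max_{1\le k\le m+1}|J_{k\xi}(T)-J_{k\eta}(T)|,\qquad
B_m(T)^2\lesssim_m\int_{2T}^{3T}|\psi(t)|^2\frac{dt}t .
\]
\end{lemma}

\begin{proof}
Discard the factors of $\pi$ that have no zero in $[0,\infty)$ and pass to the
variable $y$. We obtain points $y_1,\dots,y_n\in[0,1]$, $n\le m$, possibly
repeated, such that the measure $\Pi\,\nu_T$ has one sign, where
$\Pi(y)=\prod_i(y-y_i)$. Let $\|H\|_{C^m}\le1$, and let $P$ be the Hermite
interpolation polynomial of $H$ at these points, with $P=0$ if $n=0$. The
divided differences of $H$ of order at most $m$ are bounded by $1$. By Newton's
formula, $P$ has coefficients $O_m(1)$ and $|H-P|\le|\Pi|$ on $[0,1]$. Therefore
\begin{equation}\label{mom}
\Bigl|\int H\,d\nu_T\Bigr|\le\Bigl|\int P\,d\nu_T\Bigr|
+\Bigl|\int\Pi\,d\nu_T\Bigr|
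\le C_m\max_{0\le k\le m}\Bigl|\int y^k\,d\nu_T\Bigr| .
\end{equation}
Since $\int y^kd\nu_T=J_{k+1,\xi}(T)-J_{k+1,\eta}(T)$ and
$\|y^k\|_{C^m}\le m!$, the first assertion follows.

We claim that the functions $\int_2^3g(w)H_w\,dw$, with complex $g\in C[2,3]$,
are dense in the complex space $C^m[0,1]$. Let a continuous linear functional
$F$ annihilate them. Then $F(H_w)=0$ for $2\le w\le3$. Now $H_w(y)=v/(y-v)$ with
$v=iw/(1+iw)\notin\R$. So the function $v\mapsto F((y-v)^{-1})$, which is
holomorphic on $\mathbb C\setminus[0,1]$, vanishes on an arc and hence
identically. Expanding it at infinity shows that $F$ annihilates all
polynomials. Thus $F=0$, and the claim follows from the Hahn--Banach theorem.

For $k\le m$ choose $g_k$, depending only on $k$ and $m$, with
$\|y^k-\int_2^3g_kH_w\,dw\|_{C^m}\le1/(4C_m)$. By \eqref{mom} and
\eqref{kernel},
\[
B_m(T)\le2C_m\max_{k\le m}\int_2^3|g_k(w)\psi(wT)|\,dw+\tfrac12B_m(T).
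\]
As $B_m(T)$ is finite, Cauchy--Schwarz gives the second assertion.
\end{proof}

\begin{lemma}\label{scales}
Consider one law, an integer $q\ge1$, and the function $\omega$ defined in
\eqref{omega}. The following hold with constants depending only on $q$.
\begin{enumerate}
\item[(i)] $S(t)\lesssim1+\log(1/\omega(t))$ for all $t>0$.
\item[(ii)] The set $\{2^j:j\in\mathbb Z\}$ is the disjoint union of a set
$\mathcal E$ with $\sum_{T\in\mathcal E}\omega(T)(1+S(T))\lesssim1$ and of
blocks $\mathcal B_0,\dots,\mathcal B_{2q}$. Each block is a possibly empty or
infinite set of consecutive dyadic numbers and has the next property.
\item[(iii)] Let $T'\le T''$ belong to $\mathcal B_k$, and put $r_1=T'/2$,
$r_2=8T''$. Then $M(du)=k\,du$ on $[1/(2r_2),2/r_1]$. There are $c\in\R$,
$G_0>0$ and a function $G$, holomorphic near the annulus $r_1\le|z|\le r_2$ and
satisfying $|G|\asymp G_0$ on it, such that
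\[
f(t)=e^{ict}(-it)^{-k/2}G(t)\qquad\text{for real }t,\ r_1\le|t|\le r_2 .
\]
In particular, $|z|^{-k/2}|G(z)|\asymp|f(|z|)|$ on the annulus.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $x>0$ we have $x^{-1}\arctan x-(1+x^2)^{-1}\asymp x^2(1+x)^{-3}$. Hence
\[
\frac1t\int_0^t(V(t)-V(s))\,ds
=\frac12\int_{u>0}\Bigl(\frac{\arctan tu}{tu}-\frac1{1+t^2u^2}\Bigr)
\frac{M(du)}u\asymp S(t).
\]
By the definition of $\omega$, $V(t)-V(s)\le\log(1/\omega(t))+q\log(t/s)$.
Averaging over $s$ proves (i).

(ii) By (i), $\omega(1+S)\lesssim\omega^{1/2}\lesssim e^{-c_0S}$ with
$c_0=c_0(q)>0$. Let $n=2q+1$. If $T\lambda_n\ge1$, take $s=1/\lambda_n$ in the
definition of $\omega$. The first $n$ factors in \eqref{modulus} give
$\omega(T)\lesssim(T\lambda_n)^{q-n/2}=(T\lambda_n)^{-1/2}$. Put all such dyadic
$T$ in $\mathcal E$; the sum of $\omega^{1/2}$ over them is bounded. Also put in
$\mathcal E$ the at most $7n$ dyadic $T$ with $1/16\le T\lambda_j\le4$ for some
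$j\le n$.

For every remaining $T$ there is a unique $k\in\{0,\dots,2q\}$ such that
$T\lambda_j>4$ for $j\le k$ and $T\lambda_j<1/16$ for $j>k$. For such $T$, with
$A_k=\sum_{j=1}^ka_j^2/\lambda_j^2$,
\[
S(T)=\sum_{j\ge1}\Bigl(\frac{T^2\lambda_j^2}{2(1+T\lambda_j)^2}
+\frac{T^2\lambda_ja_j^2}{(1+T\lambda_j)^3}\Bigr)
\asymp k+\frac{A_k}T+T^2\sigma_{k+1}^2 .
\]
Let $\mathcal B_k$ consist of those $T$ with this value of $k$ for which
$A_k/T\le1$ and $T\sigma_{k+1}\le1$. Put the others in $\mathcal E$. For each
$k$, the sum of $e^{-c_0S(T)}$ over the latter is at most
$2\sum_{j\ge0}e^{-c_12^j}\lesssim1$, where $c_1=c_1(q)>0$.

(iii) We have $\lambda_jr_1>2$ for $j\le k$ and $\lambda_jr_2<1/2$ for $j>k$.
This gives the statement on $M$. The $j$th factor of $f(t)$ is
$(1-it\lambda_j)^{-1/2}\exp\{ita_j^2/(2(1-it\lambda_j))\}$. For $j\le k$ write
it, with principal branches, as
\[
(-it)^{-1/2}\cdot\lambda_j^{-1/2}e^{-a_j^2/(2\lambda_j)}\cdot
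\exp\Bigl\{-\frac12\log\Bigl(1+\frac i{t\lambda_j}\Bigr)
+\frac{a_j^2}{2\lambda_j(1-it\lambda_j)}\Bigr\}.
\]
The last exponent extends holomorphically to the annulus and is
$O(1+a_j^2/(\lambda_j^2|z|))$ there. For $j>k$ the factor is
$e^{it(\lambda_j+a_j^2)/2}$ times the exponential of a holomorphic function of
size $O(|z|^2(\lambda_j^2+\lambda_ja_j^2))$. Take
\[
c=\frac12\Bigl(a_0^2+\sum_{j>k}(\lambda_j+a_j^2)\Bigr),\qquad
G_0=\prod_{j=1}^k\lambda_j^{-1/2}e^{-a_j^2/(2\lambda_j)} .
\]
Then $G=G_0\exp O(k+A_k/r_1+r_2^2\sigma_{k+1}^2)$, and the exponent is bounded
by the definition of $\mathcal B_k$.
\end{proof}

\begin{lemma}\label{annulus}
Let $T'\le T''$ be dyadic, $r_1=T'/2$, $r_2=8T''$, $c\in\R$, and let $k\ge0$ be
an integer. Let $G$ be holomorphic near $r_1\le|z|\le r_2$, with
$|z|^{-k/2}|G(z)|\le K$ on both boundary circles. Then, summing over dyadic $T$,
\[
\Bigl\|\sum_{T'\le T\le T''}\theta_T(t)\,e^{ict}(-it)^{-k/2}G(t)\Bigr\|_A
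\lesssim K .
\]
\end{lemma}

\begin{proof}
We may take $c=0$. Write $G(z)=\sum_{l\in\mathbb Z}g_lz^l$, and put $p=l-k/2$
and $\Phi_l(t)=(-it)^{-k/2}t^l$. Cauchy's estimate gives $|g_l|\le Kr_i^{-p}$
for $i=1,2$. On each half-line $\Phi_l$ is a unimodular constant times $|t|^p$,
so \eqref{CB} gives
\[
\|\theta_T\Phi_l\|_A\lesssim(1+|p|)\max\{T^p,(4T)^p\}.
\]
If $p\ne0$, then $|p|\ge1/2$ and the sum over $T$ is geometric. Using $r_2$ for
$p>0$ and $r_1$ for $p<0$, we find that the $l$th term contributes
$\lesssim K(1+|p|)2^{-|p|}$. This is summable in $l$. If $p=0$, then $k$ is even
and $\Phi_l$ is the \emph{same} constant on both half-lines. In this case
$|g_l|\le K$, and the sum telescopes:
$\|\sum_T\theta_T\|_A=\|\chi_{2T''}-\chi_{T'}\|_A\le2\|\chi\|_A$.
\end{proof}

\begin{lemma}\label{decay}
Let $U(t)=\sum_{j\ge1}t^2(\lambda_j^2+\lambda_ja_j^2)(1+t\lambda_j)^{-2}$. For
every integer $k\ge1$ and all $t>0$,
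\[
(1+U(t))\,|f(t)|\lesssim_k\prod_{j=1}^k(1+t\sigma_j)^{-1/2}.
\]
\end{lemma}

\begin{proof}
Put $n=\#\{j:t\lambda_j>1\}$, $x_j=\max\{1,t\lambda_j\}$ and
\[
W=(n-k)_++\sum_{j=1}^n\frac{a_j^2}{\lambda_j}+t^2\sigma_{n+1}^2 .
\]
For $j\le n$ the $j$th factor in \eqref{modulus} is at most
$\min\{x_j^{-1/2},e^{-1/8}\}\,e^{-a_j^2/(4\lambda_j)}$. For $j>n$ it is at most
$e^{-t^2(\lambda_j^2+\lambda_ja_j^2)/8}$. Hence
$|f(t)|\le e^{-W/8}\prod_{j\le k}x_j^{-1/2}$. On the other hand,
$U(t)\le k+W$ and $t^2\sigma_j^2\le x_j^2(k+W)$. The factor $e^{-W/8}$ absorbs
the resulting powers of $k+W$.
\end{proof}

\end{document}
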